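\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\p}{\mathrm{p}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Cremona special sets in characteristic two]{Cremona special sets of up to $21$ points in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in characteristic $2$, the $21$ critical points of a general plane sextic form a Cremona special set. This is a counterexample to the Cantat--Dolgachev classification. We characterize the new sets, deduce from the ten-point case of that classification a corrected answer to Coble's problem for $r\ge 11$ points, and construct new Cremona special sets in higher dimension.
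\end{abstract}

\maketitle

\section{Introduction}

The automorphisms of a blow-up of $\P^2$ at $r\ge 9$ points act on its Picard lattice through an infinite Weyl group $W_r$. The points are called \emph{Cremona special} when the image has finite index in $W_r$, and the problem of finding all such sets goes back to Coble \cite[Page 278]{Cob29}. According to the Main Theorem of Cantat--Dolgachev \cite{CD12}, there are three kinds over any algebraically closed field: Halphen sets with $r=9$, Coble sets with $r=10$, and Harbourne's sets on a cuspidal cubic in positive characteristic. We show that this list is incomplete. A \emph{critical point} of a ternary form is a point of $\P^2$ where its three partial derivatives vanish.

\begin{theorem}\label{thm-main}
Let $F$ be a general ternary sextic form over an algebraically closed field of characteristic $2$. Then $F$ has exactly $21$ critical points, and no ten of them lie on a cubic. For $11\le r\le 21$, any $r$ of them form a Cremona special set. These sets depend on $9$ moduli, and their blow-ups $X$ satisfy $|-mK_X|=\emptyset$ for all $m\ge 1$.
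\end{theorem}

This also disproves the corollary drawn in \cite{CD12} that $-K_X$ or $-2K_X$ is effective on every Cremona special surface. Concretely, the $21$ points are the fixed points of the endomorphism $[A^2:B^2:C^2]$ of $\P^2$, where $A,B,C$ are general quadratic forms.

The configurations themselves are known: they are the images of the nodes of the supersingular K3 surface $w^2=F$. Shimada \cite{Shi04} attached a binary code to them and computed it for general $F$, and in \cite{Shi06} he used Cremona transformations to pass from one such configuration to another. Their role in Coble's problem seems to have gone unnoticed.

Our second theorem characterizes the new sets. A set of points is \emph{Cremona general} if no three of them are collinear, and this remains true after any sequence of quadratic transformations centered at them.

\begin{theorem}\label{thm-char}
Let $k$ be algebraically closed, and let $\p$ be a Cremona general set of $r\ge 11$ points of $\P^2_k$ that lies on no cubic. The following are equivalent:
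\begin{enumerate}
\item any ten points of $\p$ are singular points of some sextic curve;
\item $k$ has characteristic $2$, and $\p$ consists of critical points of a sextic form that is not a square.
\end{enumerate}
If these conditions hold, then $r\le 21$ and $\p$ is Cremona special.
\end{theorem}

We attach to the $21$ points a subspace $\Lambda\subset k^{21}$, show that quadratic transformations act on it through $\GL_{21}(\F_2)$, and prove that it determines a general configuration up to finitely many choices; see Sections \ref{sec-3} and \ref{sec-4}. This subspace is an elementary substitute for the periods of supersingular K3 surfaces of Ogus and Rudakov--Shafarevich \cite{Ogu79,RS78}, and $\Lambda\cap\F_2^{21}$ plays the role of Shimada's code. No K3 theory is needed in the proofs.

We record two consequences. The first is the corrected classification.

\begin{corollary}\label{cor-class}
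A set of $r\ge 11$ points of $\P^2_k$ is Cremona special if and only if it is Cremona general and one of the following holds:
\begin{enumerate}
\item $k$ has positive characteristic and the points lie on a cuspidal cubic;
\item $k$ has characteristic $2$, $r\le 21$, and the points are critical points of a sextic form that is not a square.
\end{enumerate}
\end{corollary}

The ``only if'' part uses the case $r=10$ of \cite[Main Theorem]{CD12}, which our examples do not contradict and which we do not reprove. No other result of this paper depends on that theorem.

The second consequence concerns the search for Cremona special sets in higher dimension \cite{Dol11}, where Coble's examples have at most ten points and the classification is still open.

\begin{corollary}\label{cor-higher}
In characteristic $2$, for all $n\ge 3$ and $n+8\le r\le 20$, there are Cremona special sets of $r$ points in $\P^n$ that lie on no integral curve of degree at most $n+1$.
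\end{corollary}

\section{Notation and preliminaries}\label{sec-2}

The field $k$ is algebraically closed. Its characteristic is $2$ in Subsection \ref{sub-crit} and in Sections \ref{sec-3} and \ref{sec-4}. We use the same letter for a plane curve and for its equation.

\subsection{The Weyl group $W_r$}

Let $\p=(p_1,\ldots,p_r)$ be a tuple of distinct points of $\P^2$, and let $X_\p$ be its blow-up. The class $e_0$ of a line and the exceptional classes $e_1,\ldots,e_r$ form a basis of $\Pic(X_\p)$. Any basis arising in this way from a morphism $X_\p\to\P^2$ is called \emph{geometric}. For $\alpha^2=-2$, we write $s_\alpha(x)=x+(x\cdot\alpha)\alpha$. The group $W_r$ is generated by the reflections $\tau_i$ in $e_i-e_{i+1}$ and the reflection $s$ in $e_0-e_1-e_2-e_3$. A \emph{root} is an element of the $W_r$-orbit of $e_1-e_2$. For $r\le 9$, every class of square $-2$ orthogonal to the canonical class is a root.

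Let $U_r$ be the variety of $r$-tuples with no three points collinear, modulo $\PGL_3$. The group $W_r$ acts birationally on $U_r$. The generator $\tau_i$ exchanges $p_i$ and $p_{i+1}$. If $p_1,p_2,p_3$ are the coordinate points, then $s$ keeps them and inverts the coordinates of the other points. Thus $\p$ is Cremona general when every word in the generators keeps it in $U_r$.

We use the following classical facts; see \cite[Chapter VI]{DO88}. The tuple $\p$ is Cremona general if and only if no root is effective on $X_\p$. In that case every $w\in W_r$ is defined at $\p$, every basis $(we_0,\ldots,we_r)$ is geometric, and the corresponding tuples form the orbit of $\p$. Moreover, $w$ is induced by an automorphism of $X_\p$ if and only if it fixes $\p$ in $U_r$.

\begin{lemma}\label{lem-orbit}
For $r\ge 9$, a tuple is Cremona special if and only if it is Cremona general and its orbit in $U_r$ is finite.
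\end{lemma}

\begin{proof}
It only remains to see that no root is effective on a Cremona special surface. Set $\alpha=e_1-e_2$ and $\delta=3e_0-e_1-\cdots-e_9$. The element $t=s_{\alpha+\delta}s_\alpha$ fixes $\delta$ and sends $\alpha$ to $\alpha+2\delta$. Suppose that $w\alpha$ is effective. Some power $wt^aw^{-1}$ with $a>0$ is induced by an automorphism, so $w\alpha+2am\,w\delta$ is effective for every $m\in\Z$. This is absurd, because the nonzero isotropic class $w\delta$ has nonzero intersection with $e_0$.
\end{proof}

The same argument excludes infinitely near points, for which some root $e_i-e_j$ is effective.

\subsection{Cubics and sextics through Cremona general points}

\begin{lemma}\label{lem-curves}
Consider a Cremona general set of at least nine points.
\begin{enumerate}
\item A conic contains at most five of the points. A cubic containing at least eight of them is integral, and is smooth at each of those it contains.
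\item Assume that nine of the points lie on a unique cubic $C$. The sextics singular at these nine points form a vector space of dimension at most $2$, and those not proportional to $C^2$ are integral.
\end{enumerate}
\end{lemma}

\begin{proof}
The classes $2e_0-e_1-\cdots-e_6$ and $3e_0-2e_1-e_2-\cdots-e_8$ are roots, and a line and a conic together contain at most seven points. This gives (1).

For (2), let $Y$ be the blow-up of the nine points. By (1), the strict transform $\tilde C$ is an integral anticanonical curve with $\tilde C^2=0$. Hence
$$h^0(Y,-2K_Y)\le h^0(Y,-K_Y)+h^0(\tilde C,-2K_Y|_{\tilde C})\le 2.$$
Let $\Gamma$ be a component of some $D\in|-2K_Y|$. As $\tilde C$ is nef, $K_Y\cdot\Gamma=0$. Adjunction and the Hodge index theorem show that either $\Gamma^2=-2$ or $\Gamma\in\Z K_Y$. The first case would give an effective root. So $D$ is integral or equal to $2\tilde C$.
\end{proof}

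\subsection{Critical points in characteristic two}\label{sub-crit}

Let $V$ be the vector space of triples $v=(v_0,v_1,v_2)$ of squares of quadratic forms. Equivalently, each $v_j$ is a quadratic form in $x^2,y^2,z^2$, so $\dim V=18$. We view $v$ as a map $k^3\to k^3$; its differential is identically zero. Every sextic form can be written uniquely as
\begin{equation}\label{eq-F}
F=G^2+yz\,v_0+zx\,v_1+xy\,v_2,
\end{equation}
with $G$ a cubic form and $v\in V$. The partial derivatives of $F$ are the $2\times2$ minors of the matrix with rows $(x,y,z)$ and $v$. So the critical set of $F$ is
$$Z(v)=\{[u]\in\P^2\mid v(u)\in ku\}.$$
For $[u]\in Z(v)$, we define the scalar $\lambda(u)$ by $v(u)=\lambda(u)u$. It is homogeneous of degree $3$ in $u$. Let $V^\circ\subset V$ be the open set where $v_0,v_1,v_2$ have no common zero in $\P^2$. It contains $v_*=(x^4,y^4,z^4)$.

\begin{lemma}\label{lem-21}
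The sets $Z(v)$ form a finite \'etale cover of $V^\circ$ of degree $21$. For $v\in V^\circ$, a curve of degree $d$ contains at most $5d$ points of $Z(v)$.
\end{lemma}

\begin{proof}
The system $v(u)=u$ has no solution at infinity, and its Jacobian matrix is the identity. Its solutions therefore form a finite \'etale cover of $V^\circ$ of degree $4^3=64$. Removing $u=0$ and dividing by the free action of the cube roots of unity gives the sets $Z(v)$. Since $Z(v)$ is finite and cut out by quintics, the last claim follows from B\'ezout's theorem.
\end{proof}

Let $v\in V^\circ$ and let $\p=([u_1],\ldots,[u_{21}])$ be an ordering of $Z(v)$. For a cubic form $G$, set
$$\ev(G)=\bigl(G(u_i)/\lambda(u_i)\bigr)_{1\le i\le 21}\in k^{21}.$$
This vector does not depend on the representatives $u_i$, and $\ev$ is injective by Lemma \ref{lem-21}.

\begin{definition}
We denote by $\Lambda(v,\p)\subset k^{21}$ the $10$-dimensional image of $\ev$. We call $v\in V^\circ$ \emph{admissible} if $\Lambda(v,\p)\cap\F_2^{21}=0$.
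\end{definition}

Reordering $\p$ permutes the coordinates of $k^{21}$, so admissibility depends only on $v$. The subspace $\Lambda$ is unchanged if we rescale $v$, or if we replace $(v,\p)$ by $(g\circ v\circ g^{-1},g\p)$ with $g\in\GL_3(k)$.

\section{Quadratic transformations act linearly on $\Lambda$}\label{sec-3}

Define $\sigma\in\GL_{21}(\F_2)$ by
$$\sigma(c)=c+(c_1+c_2+c_3)\,(0,0,0,1,\ldots,1).$$
For $u=(x,y,z)$ with $xyz\ne0$, write $u^{-1}=(1/x,1/y,1/z)$. This section is devoted to the following transformation rule.

\begin{proposition}\label{prop-cremona}
Let $v$ be admissible, and let $\p$ be an ordering of $Z(v)$ that begins with the three coordinate points. Set
$$v'(u)=(xyz)^2\,\bigl(x^2v_0(u^{-1}),\;y^2v_1(u^{-1}),\;z^2v_2(u^{-1})\bigr).$$
Then $v'$ is an admissible element of $V$, the tuple $s(\p)$ is an ordering of $Z(v')$, and
$$\Lambda(v',s(\p))=\sigma\,\Lambda(v,\p).$$
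\end{proposition}

We first need to know that $s(\p)$ is defined.

\begin{lemma}\label{lem-line}
If $v$ is admissible, then no three points of $Z(v)$ are collinear.
\end{lemma}

\begin{proof}
Suppose that three of them lie on a line, which we may take to be $x=0$. The conic $\sqrt{v_0}$ vanishes at these three points, so $v_0=x^2\ell^2$ for a linear form $\ell$. At the points of $Z(v)$ off the line, we have $\lambda=v_0/x=x\ell^2$. Hence $\ev(x\ell^2)$ has entry $1$ at those points and $0$ at the others. It is a nonzero vector of $\F_2^{21}$ by Lemma \ref{lem-21}, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-cremona}]
By Lemma \ref{lem-line}, the points $p_4,\ldots,p_{21}$ lie in the torus $xyz\ne0$. Since the coordinate points belong to $Z(v)$ and $v\in V^\circ$, we can write
$$v_0=xG_0+a\,y^2z^2,\qquad G_0=d\,x^3+x(b\,y^2+c\,z^2),\qquad d\neq0.$$
Dividing by $v_0=\lambda x$, we obtain
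\begin{equation}\label{eq-key}
1=\frac{G_0}{\lambda}+\frac{a\,y^2z^2}{x\lambda}\qquad\text{at }p_4,\ldots,p_{21}.
\end{equation}
The first three entries of $\ev(G_0)$ are $1,0,0$. If $a=0$, then \eqref{eq-key} contradicts admissibility, so $a\ne0$. Now
$$v'_0=a\,x^4+d\,y^2z^2+x^2(c\,y^2+b\,z^2),$$
and similar formulas hold for $v'_1$ and $v'_2$. Thus $v'\in V$. The three forms $v'_j$ have no common zero in the torus, because the $v_j$ have none. On the line $x=0$, the form $v'_0$ vanishes only at the coordinate points, and likewise for the other two lines. Finally $v'(1,0,0)=(a,0,0)$, and likewise for the other two points. So $v'\in V^\circ$, and $Z(v')$ contains the coordinate points.

If $[u]\in Z(v)$ lies in the torus, the definition of $v'$ shows that $[u^{-1}]\in Z(v')$, with multiplier
\begin{equation}\label{eq-lambda}
\lambda'(u^{-1})=(xyz)^{-2}\lambda(u).
\end{equation}
Therefore $s(\p)$ lists the $21$ points of $Z(v')$. Let $\ev'$ be the corresponding evaluation map.

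Let $G$ be a cubic through the coordinate points. Then so is $G'(u)=(xyz)^2G(u^{-1})$, and \eqref{eq-lambda} gives
$$\ev'(G')=\ev(G)=\sigma(\ev(G)).$$
Next, the first three entries of $\ev'(ax^3)$ are $1,0,0$. By \eqref{eq-lambda}, the others are the values of $ay^2z^2/(x\lambda)$ at $p_4,\ldots,p_{21}$. So \eqref{eq-key} reads
$$\ev'(ax^3)=\sigma(\ev(G_0)).$$
The same computation applies to the cubics $G_1,G_2$ obtained from $v_1,v_2$. Together with the cubics through the coordinate points, $G_0,G_1,G_2$ span all cubic forms. Hence $\sigma\Lambda(v,\p)\subset\Lambda(v',s(\p))$, and both spaces have dimension $10$. As $\sigma$ preserves $\F_2^{21}$, the triple $v'$ is admissible.
\end{proof}

\begin{corollary}\label{cor-general}
If $v$ is admissible, then $Z(v)$ is Cremona general, and no ten of its points lie on a cubic.
\end{corollary}

\begin{proof}
The first claim follows by induction from Lemma \ref{lem-line} and Proposition \ref{prop-cremona}.

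Suppose that a cubic $C$ contains ten points of $Z(v)$, and consider the sextic form
$$D=v_0\,\partial_xC+v_1\,\partial_yC+v_2\,\partial_zC.$$
Represent the points of $Z(v)$ by vectors with $v(u)=u$. The $v_j$ have zero differential, so Euler's formula gives
$$D(u)=3C(u)=C(u),\qquad dD(u)=2\,dC(u)=0.$$
Thus $D$ is singular at ten points of $C$, which is integral by Lemma \ref{lem-curves}. Since $20>18$, we get $D=CG$ for a cubic form $G$. If $C(u)\neq0$, then $G(u)=1$. If $C(u)=0$, then $G(u)\,dC(u)=0$, and $G(u)=0$ because $C$ is smooth there. So $\ev(G)$ lies in $\F_2^{21}$, and it is nonzero by Lemma \ref{lem-21}. This contradicts admissibility.
\end{proof}

\section{Differentiating the period map at $\P^2(\F_4)$}\label{sec-4}

Let $M$ be the variety of pairs $([v],\p)$, where $[v]\in\P(V^\circ)$ and $\p$ is an ordering of $Z(v)$. It is a finite \'etale cover of $\P(V^\circ)$, hence smooth of pure dimension $17$. The subspace $\Lambda$ defines a $\PGL_3$-invariant morphism
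$$\Pi:M\to\mathrm{Gr}(10,21).$$
Let $M^{\rm ad}\subset M$ be the open set where $v$ is admissible. By Lemma \ref{lem-line}, we have $M^{\rm ad}\simeq\PGL_3\times N$, where $N$ is the locus on which $p_1,\ldots,p_4$ is the standard projective frame.

\begin{proposition}\label{prop-period}
The open set $M^{\rm ad}$ is dense in $M$. The variety $N$ is smooth of pure dimension $9$, and $\Pi$ is generically finite on each of its components.
\end{proposition}

\begin{proof}
Every component of $M$ surjects onto $\P(V^\circ)$, so it contains a point $m_*$ above $v_*=(x^4,y^4,z^4)$. We compute $d\Pi$ there.

The solutions of $v_*(u)=u$ are the vectors of $\F_4^3$, and we use them as representatives $u_i$. Monomials with all exponents at most $3$ are linearly independent as functions on $\F_4^3$. A sextic monomial with an exponent at least $4$ agrees on $\F_4^3$ with a cubic monomial. Hence the vector of values of a sextic form at the $u_i$ lies in $\Lambda$ if and only if the form belongs to the ideal $J=(x^4,y^4,z^4)$.

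Take a first-order deformation $v_*+\varepsilon\dot v$, with $\dot v\in V$. Because $dv_*=0$, the solution $u_i$ deforms to $u_i+\varepsilon\dot v(u_i)$. Therefore $d\Pi(\dot v)\in\mathrm{Hom}(\Lambda,k^{21}/\Lambda)$ sends $\ev(G)$ to the class of the vector of values of the sextic
$$\dot v(G)=\dot v_0\,\partial_xG+\dot v_1\,\partial_yG+\dot v_2\,\partial_zG.$$
We draw two conclusions.

First, let $G$ be a nonzero cubic form. By Euler's formula one of its partial derivatives is nonzero, say $\partial_xG$. Any quadratic monomial stays outside $J$ after multiplication by a suitable $\mu\in\{y^2z^2,z^2x^2,x^2y^2\}$. So $\dot v(G)\notin J$ for some $\dot v=(\mu,0,0)$. Consequently no nonzero vector of $k^{21}$ belongs to $\Lambda$ along a whole component of $M$. Since $\F_2^{21}$ is finite, $M^{\rm ad}$ is dense, and $N$ is smooth of pure dimension $17-8=9$.

Second, assume that $d\Pi(\dot v)=0$. Taking $G=x\ell^2$, $y\ell^2$, $z\ell^2$, we find $\ell^2\dot v_j\in J$ for all $j$ and all linear forms $\ell$. Looking at the coefficient of $x^2y^2z^2$ for $\ell=x,y,z$, we see that each $\dot v_j$ is a combination of $x^4,y^4,z^4$. Such triples form a subspace of codimension $9$ in $V$. So $d\Pi$ has rank at least $9$ at $m_*$, hence at the general point of every component of $M$. As $\Pi$ is $\PGL_3$-invariant, it is generically finite on every component of $N$.
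\end{proof}

\begin{remark}
Over $\overline{\F}_2$, we already have a counterexample to the classification. Admissible triples exist, and their $21$ points are Cremona general and lie on no cubic. They are defined over a finite field, so their orbit is finite.
\end{remark}

The next statement covers any field of characteristic $2$, and also degenerate sextics.

\begin{proposition}\label{prop-finite}
Let $\p$ be a Cremona general tuple of $r\ge 11$ points contained in $Z(v)$ for some nonzero $v\in V$. Then $r\le21$ and $\p$ is Cremona special.
\end{proposition}

\begin{proof}
We first treat the admissible case. Each generator of $W_{21}$ lifts to an involution of $N$: for $\tau_i$ we reorder and renormalize the frame, and for $s$ we use Proposition \ref{prop-cremona}. Let $\Gamma\subset\Aut(N)$ be the group generated by these lifts. Every $\gamma\in\Gamma$ satisfies $\Pi\circ\gamma=g\circ\Pi$ for some $g\in\GL_{21}(\F_2)$. So a finite index subgroup of $\Gamma$ preserves $\Pi$ and each component $N_j$ of $N$. This subgroup embeds in the product of the automorphism groups of the field extensions $k(N_j)/k(\overline{\Pi(N_j)})$, which are finite by Proposition \ref{prop-period}. Hence $\Gamma$ is finite. It follows that for each $r\le21$, a finite index subgroup $W'_r\subset W_r$ fixes pointwise the image $N_r$ of $N$ in $U_r$.

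Now let $\p$ and $v$ be as in the statement. We claim that $Z(v)$ is finite. Write $v=R^2\tilde v$, where the entries of $\tilde v$ are squares with no common factor. A point of $Z(v)$ lies on $R=0$, or is a common zero of the entries of $\tilde v$, or is represented by a solution of $\tilde v(u)=u$. The last two kinds are finite in number, since this system has invertible Jacobian matrix. If $\deg R=2$, then $\tilde v$ is constant and $r\le5+1$ by Lemma \ref{lem-curves}. If $\deg R=1$, there are at most one common zero and $2^3-1$ nonzero solutions, so $r\le2+1+7$. Both cases are excluded, so $R$ is constant and the claim holds.

Consider the scheme of pairs $(v',\p')$, where $v'\in V$ and $\p'$ is a tuple of $r$ distinct points of $Z(v')$. It is locally defined by $2r$ equations in $V\times(\P^2)^r$, so its components have dimension at least $18$. Its fiber over $v$ is finite, so any component through $(v,\p)$ dominates $V$. A general point of that component thus has admissible $v'$. This shows that $r\le21$ and that $\p$ lies in the closure of $N_r$. Every element of $W'_r$ is defined at $\p$ and fixes $N_r$ pointwise, so it fixes $\p$. We conclude by Lemma \ref{lem-orbit}.
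\end{proof}

\section{On sextics singular at ten of the points}\label{sec-5}

The characteristic is now arbitrary.

\begin{proposition}\label{prop-converse}
Let $\p$ be a Cremona general tuple of $r\ge11$ points that lies on no cubic. Assume that any ten of its points are singular points of some sextic. Then $k$ has characteristic $2$, and $\p$ consists of critical points of a sextic form that is not a square.
\end{proposition}

\begin{proof}
The evaluations at the points of $\p$ span the dual of the space of cubic forms. After reordering, we may assume that those at $p_1,\ldots,p_{10}$ form a basis. Let $C_1,\ldots,C_{10}$ be the dual basis, so that $C_i$ is the unique cubic through the nine points $p_j$ with $j\le10$ and $j\ne i$. Let $F$ be a sextic singular at $p_1,\ldots,p_{10}$. It is not a square, as these points lie on no cubic. By Lemma \ref{lem-curves}, it is integral.

Let $q$ be any other point of $\p$. Cubics separate points, so at least two of the $C_i$ are nonzero at $q$, say $C_1$ and $C_2$. For $i=1,2$, choose a sextic $F_i$ singular at $q$ and at the nine points defining $C_i$. It is not a multiple of $C_i^2$. By Lemma \ref{lem-curves}, we can rescale it so that
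$$F_i=F+b_i^2C_i^2\qquad\text{for some }b_i\in k.$$
In characteristic $2$, this gives $dF=dF_1$, which vanishes at $q$. So all the points of $\p$ are critical points of $F$.

Suppose that the characteristic is not $2$. The form
$$F_1-F_2=(b_1C_1+b_2C_2)(b_1C_1-b_2C_2)$$
is singular at $q$. If $(b_1,b_2)\neq(0,0)$, both factors are nonzero cubics through $p_3,\ldots,p_{10}$, and neither is singular at $q$ by Lemma \ref{lem-curves}. Then both vanish at $q$, which forces $b_1C_1(q)=b_2C_2(q)=0$, a contradiction. So $b_1=b_2=0$, and $F$ is singular at eleven points. This is impossible for an integral curve of arithmetic genus $10$.
\end{proof}

\section{Proofs of the main results}\label{sec-6}

We will use one more observation in characteristic $2$.

\begin{lemma}\label{lem-sextic}
If some points of $Z(v)$ impose independent conditions on cubics, then the cubic $G$ in \eqref{eq-F} can be chosen so that $F$ is singular at all of them.
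\end{lemma}

\begin{proof}
The partial derivatives of $F$ vanish on $Z(v)$ for any $G$. It suffices to prescribe the values of $G$ to be the square roots of those of $yz\,v_0+zx\,v_1+xy\,v_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-period}, the triple $v$ attached to a general sextic is admissible. By Lemma \ref{lem-21} and Corollary \ref{cor-general}, the set $Z(v)$ consists of $21$ Cremona general points, no ten of which lie on a cubic. Proposition \ref{prop-finite} shows that any $r\ge11$ of them are Cremona special.

Any nine of the points lie on a unique cubic $C$. By Lemmas \ref{lem-sextic} and \ref{lem-curves}, the triples $v'$ such that $Z(v')$ contains these nine points are the images under \eqref{eq-F} of a space of sextics of dimension at most $2$, in which $C^2$ maps to zero. So the nine points determine $[v]$. Hence $N\to U_r$ has finite fibers, and its image has dimension $9$.

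Finally, let $B$ be a sextic singular at $p_1,\ldots,p_{10}$. It is integral by Lemma \ref{lem-curves}. By the genus formula, these are double points and $B$ has no other singularity. Its strict transform in the blow-up of the ten points has square $-4$. Therefore $mB$ is the only curve of degree $6m$ with multiplicity at least $2m$ at all ten. It has multiplicity at most $m$ at $p_{11}$, so $|-2mK_X|$ is empty, and so is $|-mK_X|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-char}]
Proposition \ref{prop-converse} shows that (1) implies (2). Assume (2), and choose ten of the points. If they lie on a cubic $C$, they are singular points of $C^2$. Otherwise Lemma \ref{lem-sextic} applies. This proves (1), and the last assertion is Proposition \ref{prop-finite}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-class}]
The case $r=10$ of \cite[Main Theorem]{CD12} states that a Cremona special set of ten points is of one of two kinds. Either it is a Coble set, so that it lies on no cubic and consists of singular points of a sextic, or the characteristic is positive and it lies on a cuspidal cubic.

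Let $\p$ be Cremona special with $r\ge11$. By Lemma \ref{lem-orbit}, it is Cremona general and any ten of its points are Cremona special. If $\p$ lies on a cubic, we are in case (1), since ten points lie on at most one integral cubic. Otherwise, any ten points are singular points of a sextic, possibly a double cubic, and Theorem \ref{thm-char} puts us in case (2).

Conversely, case (2) is covered by Proposition \ref{prop-finite}. Case (1) is due to Harbourne \cite{Har85}. A tuple on a cuspidal cubic $C$ is determined by the restriction homomorphism $K_{X_\p}^\perp\to\Pic^0(C)\simeq(k,+)$. This homomorphism has finite $W_r$-orbit because $(k,+)$ has finite exponent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-higher}]
Here a tuple in $\P^n$ is Cremona special if it stays in linearly general position under all sequences of permutations and standard Cremona transformations, and has only finitely many transforms up to projective equivalence; see \cite{Dol11}. We place the points on a rational normal scroll and restrict the action to it. For $n=3$, this is the restriction to a quadric used in \cite{LO16}.

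Let $X$ be the blow-up of $Z(v)$, with $v$ admissible. Define classes on $X$ by
\begin{align*}
H&=(m+1)e_0-me_1, & (E_1,\ldots,E_{20})&=(e_2,\ldots,e_{21}) &&\text{if }n=2m+2,\\
H&=(m+1)e_0-me_1-e_2, & (E_1,\ldots,E_{20})&=(e_3,\ldots,e_{21},e_0-e_1-e_2) &&\text{if }n=2m+1.
\end{align*}
The system $|H|$ is base point free of dimension $n$, and it contracts the disjoint $(-1)$-curves $E_i$. Let $\jmath\in W_{21}$ be the product of the commuting reflections in $e_0-e_1-e_{2i}-e_{2i+1}$, for $1\le i\le m$. Then
$$\jmath(e_0)=H-E_1-\cdots-E_{n-2},$$
and $E_{n-1},\ldots,E_{20}$ are among the classes $\jmath(e_i)$. In particular $\alpha=H-E_1-\cdots-E_{n+1}$ is a root, as are the classes $E_i-E_{i+1}$.

For $w\in W_{21}$, the system $|wH|$ contracts the curves $wE_1,\ldots,wE_r$ to a tuple ${\rm q}(w)$ in $\P^n$. Its projective class depends only on the plane tuple given by the basis $(we_i)$, so only finitely many classes occur. Each ${\rm q}(w)$ is in linearly general position, since a hyperplane through $n+1$ of its points would make a root effective. Multiplying $w$ on the right by the reflection in $E_i-E_{i+1}$, with $i<r$, exchanges two points of ${\rm q}(w)$.

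We check that ${\rm q}(ws_\alpha)$ is the standard Cremona transform of ${\rm q}(w)$. After changing the geometric basis, we may take $w=1$. For $i\le n+1$, let $\epsilon_i$ and $\eta_i$ be sections defining the curves $E_i$ and $s_\alpha E_i=E_i+\alpha$. The products
$$x_i=\eta_i\prod_{l\ne i}\epsilon_l,\qquad x'_i=\epsilon_i\prod_{l\ne i}\eta_l\qquad(1\le i,l\le n+1)$$
are bases of $H^0(X,H)$ and $H^0(X,s_\alpha H)$, in which the first $n+1$ points of ${\rm q}(1)$ and ${\rm q}(s_\alpha)$ are the coordinate points. The section $x_ix'_i$ does not depend on $i$, and it has no zero on $E_{n+2},\ldots,E_r$. So the other points of the two tuples have inverse coordinates, as required. Thus ${\rm q}(1)$ is Cremona special.

Suppose that ${\rm q}(1)$ lies on an integral curve of degree at most $n+1$. Projecting from its first $n-2$ points gives a plane curve of degree at most $3$ through the images of the other $r-n+2\ge10$ points. This projection is given by $|\jmath(e_0)|$, so these images belong to a Cremona transform of $Z(v)$. This contradicts Proposition \ref{prop-cremona} and Corollary \ref{cor-general}.
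\end{proof}

\begin{thebibliography}{Ogu79}

\bibitem[CD12]{CD12} S.~Cantat and I.~Dolgachev, \emph{Rational surfaces with a large group of automorphisms}, J. Amer. Math. Soc. \textbf{25} (2012), 863--905.

\bibitem[Cob29]{Cob29} A.~B. Coble, \emph{Algebraic geometry and theta functions}, Amer. Math. Soc. Colloq. Publ. \textbf{10}, 1929.

\bibitem[DO88]{DO88} I.~Dolgachev and D.~Ortland, \emph{Point sets in projective spaces and theta functions}, Ast\'erisque \textbf{165} (1988).

\bibitem[Dol11]{Dol11} I.~Dolgachev, \emph{Cremona special sets of points in products of projective spaces}, in Complex and differential geometry, Springer Proc. Math. \textbf{8}, 2011, 115--134.

\bibitem[Har85]{Har85} B.~Harbourne, \emph{Blowings-up of $\P^2$ and their blowings-down}, Duke Math. J. \textbf{52} (1985), 129--148.

\bibitem[LO16]{LO16} J.~Lesieutre and J.~C. Ottem, \emph{Curves disjoint from a nef divisor}, Michigan Math. J. \textbf{65} (2016), 321--332.

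\bibitem[Ogu79]{Ogu79} A.~Ogus, \emph{Supersingular K3 crystals}, Ast\'erisque \textbf{64} (1979), 3--86.

\bibitem[RS78]{RS78} A.~N. Rudakov and I.~R. Shafarevich, \emph{Supersingular K3 surfaces over fields of characteristic $2$}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{42} (1978), 848--869.

\bibitem[Shi04]{Shi04} I.~Shimada, \emph{Supersingular K3 surfaces in characteristic $2$ as double covers of a projective plane}, Asian J. Math. \textbf{8} (2004), 531--586.

\bibitem[Shi06]{Shi06} I.~Shimada, \emph{Moduli curves of supersingular K3 surfaces in characteristic $2$ with Artin invariant $2$}, Proc. Edinb. Math. Soc. \textbf{49} (2006), 435--503.

\end{thebibliography}

\end{document}
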